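\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\G{{\sf G}}\def\e{{\sf e}}\def\d{{\rm d}}
\def\R{\mathbb R}\def\CC{\mathbb C}
\def\A{\mathfrak A}\def\B{\mathfrak B}\def\D{\mathfrak D}
\def\Dt{{\widetilde{\mathfrak D}}}
\def\K{\mathcal K}\def\Pol{\mathcal P}\def\Hi{\mathcal H}
\def\BH{\mathbb B(\mathcal H)}
\def\GC{(\G\,\vert\,\mathscr C)}
\def\Spec{{\rm Spec}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Sharp growth and the functions that operate in algebras of integrable cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
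\maketitle

\begin{abstract}
Let $\mathscr C$ be a Fell bundle over a locally compact group $\G$ of polynomial growth of order $d$. Flores proved that self-adjoint, continuous cross-sections of compact support satisfy $\norm{e^{it\Phi}}=O(|t|^{2d+2})$ in the unitization of $L^1\GC$. We show that the true growth is $O(|t|^d)$ if $\G$ is discrete and $o(|t|^{d+2})$ if it is not. Neither bound can be improved on any group of exact order $d$. We also identify the largest functional calculus common to all these cross-sections. For $d>0$ it is the local Besov space $B^d_{\infty,1}$ in the discrete case; otherwise it consists of the functions $c+as+s^2g(s)$ with $g$ in that space. This follows from a necessary and sufficient condition that holds for all unimodular groups and all weights.
\end{abstract}

\section{Introduction}

Much of the ideal theory of group algebras rests on an estimate of Dixmier \cite{Di60}. If $\G$ has polynomial growth of order $d$, then every self-adjoint $\Phi\in C_{\rm c}(\G)$ satisfies $\norm{e^{it\Phi}-1}_{L^1(\G)}=O(|t|^{d+1})$. Fourier inversion then produces a smooth functional calculus \cite{Di60,Ba79}.

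Flores \cite{Fl24} extended this method to the algebra $L^1\GC$ of an arbitrary Fell bundle, and so to the convolution algebras of twisted $C^*$-dynamical systems. He obtained the exponent $2d+2$ and a calculus for functions with $2d+4$ integrable derivatives. For the weighted algebra $L^{1,\nu}\GC$, where $\nu(xy)\leq C(\nu(x)+\nu(y))$, his exponent is $2d+2+4\delta$ with $\delta=1+\log_2C$. He asked whether a slower growth is possible \cite[Propositions 3.7 and 4.17, Remark 3.8]{Fl24}. In this article we find the optimal growth and the optimal calculus.

Throughout, $\G$ is a unimodular locally compact group, as are all groups of polynomial growth. We let $\nu$ be any weight on $\G$, possibly $\nu\equiv1$, and we put $\D=L^{1,\nu}\GC$, with minimal unitization $\Dt$. Let $\K$ be the family of compact symmetric neighborhoods of the unit $\e$. For $K\in\K$ and $r\geq0$, set
$$
V_K(r)=\int_{K^{\lfloor r\rfloor}}\nu(x)\,\d x,\qquad\text{where }K^0=\{\e\}.
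$$
We say that $(\G,\nu)$ has \emph{growth of order $D$} if $V_K(n)=O(n^D)$ for all $K\in\K$. The order is \emph{exact} if also $V_K(n)\geq cn^D$ for some $K\in\K$, some $c>0$ and all $n\geq1$. In the setting of \cite{Fl24} one may take $D=d$ without a weight. With a weight one may take $D=d+\delta$, because $\sup_{K^{2n}}\nu\leq2C\sup_{K^n}\nu$. For $\nu\equiv1$, every compactly generated group of polynomial growth has an exact order \cite{Br14}.

\begin{thm}\label{growth}
Suppose that $(\G,\nu)$ has growth of order $D$. For every Fell bundle $\mathscr C$ over $\G$ and every $\Phi=\Phi^*\in C_{\rm c}\GC$ we have, as $|t|\to\infty$,
\begin{equation}\label{mainest}
\norm{e^{it\Phi}}_\Dt=\begin{cases}O(|t|^{D})&\text{if $\G$ is discrete,}\\ o(|t|^{D+2})&\text{otherwise.}\end{cases}
\end{equation}
If the order is exact, this is best possible, already for $C^*$-dynamical systems over $\G$:
\begin{enumerate}
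\item[(a)] If $\G$ is discrete, there are a system and such a $\Phi$ with $\liminf_{|t|\to\infty}|t|^{-D}\norm{e^{it\Phi}}_\Dt>0$.
\item[(b)] If $\G$ is not discrete and $\varepsilon$ is any positive function tending to $0$ at infinity, there are a system and such a $\Phi$ with $\norm{e^{it\Phi}}_\Dt\geq\varepsilon(|t|)|t|^{D+2}$ for all large $|t|$.
\end{enumerate}
\end{thm}

In particular, Dixmier's exponent $d+1$ fails for Fell bundles over non-discrete groups.

Let $\lambda$ be the left regular representation, and let $f:\R\to\CC$ be continuous. We say that \emph{$f(\Phi)$ exists} if $f(\lambda(\Phi))-f(0)=\lambda(\Psi)$ for some $\Psi\in\D$, and we then put $f(\Phi)=f(0)1+\Psi\in\Dt$. Borrowing a term from \cite{HKKR59}, we say that $f$ \emph{operates} on $(\G,\nu)$ if $f(\Phi)$ exists for every Fell bundle $\mathscr C$ over $\G$ and every $\Phi=\Phi^*\in C_{\rm c}\GC$.

\begin{thm}\label{besov}
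Suppose that $(\G,\nu)$ has growth of exact order $D>0$, and let $f:\R\to\CC$ be continuous.
\begin{enumerate}
\item[(a)] If $\G$ is discrete, $f$ operates if and only if $f\in B^D_{\infty,1,{\rm loc}}(\R)$.
\item[(b)] If $\G$ is not discrete, $f$ operates if and only if $f(s)=f(0)+as+s^2g(s)$ with $a\in\CC$ and $g\in B^D_{\infty,1,{\rm loc}}(\R)$.
\item[(c)] If $f$ operates, $\Phi=\Phi^*\in C_{\rm c}\GC$ and $\Pi:\D\to\BH$ is a non-degenerate $^*$-representation with unital extension $\widetilde\Pi$, then $\widetilde\Pi(f(\Phi))=f(\Pi(\Phi))$. If $\Pi$ is injective, then also
$$
\Spec_\Dt\big(f(\Phi)\big)=f\big(\Spec_{\BH}\Pi(\Phi)\big).
$$
\end{enumerate}
Exactness of the order is needed only for the `only if' assertions.
\end{thm}

Thus $D$ derivatives are required everywhere, and a non-discrete group requires two more at the origin alone. Behind this is a criterion with no growth hypothesis. Put $\kappa=0$ if $\G$ is discrete and $\kappa=2$ otherwise. Let $\Pol_n$ be the space of polynomials of degree at most $n$, and set
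$$
E_n^\kappa(f;R)=\inf_{p\in\Pol_n}\ \sup_{0<|s|\leq R}\frac{|f(s)-p(s)|}{|s|^\kappa}\in[0,\infty].
$$

\begin{thm}\label{general}
Let $\G$ be any unimodular locally compact group and $\nu$ any weight. A continuous function $f$ operates on $(\G,\nu)$ if and only if
\begin{equation}\label{series}
\sum_{n\geq1}E_n^\kappa(f;R)\big(V_K(n)-V_K(n-1)\big)<\infty\qquad\text{for all }K\in\K\text{ and }R>0.
\end{equation}
\end{thm}

One consequence is a converse to the theorem of Flores: all of $C_{\rm c}^\infty(\R)$ operates only if every $V_K$ is polynomially bounded. All our optimality statements concern the class of all bundles over a given group. A particular bundle may behave better, and we do not determine the best exponent for $L^1(\G)$ itself.

Let us mention the origin of the methods. The upper bounds use the strengthened Young's inequality of \cite{Fl24}. They also use the principle that polynomial approximation controls the entries of a function of a banded matrix; see Demko, Moss and Smith \cite{DMS84}, and \cite{BB14} for entries in a $C^*$-algebra. Montanaro and Shao \cite{MS23} showed by duality that tridiagonal matrices make this principle sharp, and Lemma \ref{chain}(i) is a version of their result. To reach non-discrete groups we need a weighted form of this duality, together with a way of turning the extremal matrices into a single continuous cross-section. Other calculi, based on subexponential bounds for $e^{it\Phi}$, appear in \cite{DLM04} for weighted group algebras and in \cite{Fl25} for generalized differential subalgebras.

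The article is organized as follows. Section \ref{prelim} fixes notation and recalls some approximation theory. Section \ref{upper} contains the upper bounds. In Section \ref{lower} we construct the extremal cross-sections and complete the proofs of Theorems \ref{growth} and \ref{general}. Section \ref{conseq} derives Theorem \ref{besov}, the sharp constant for discrete groups and the converse just mentioned. The appendix replaces continuity and compact support of $\Phi$ by a moment condition.

\section{Preliminaries}\label{prelim}

A \emph{weight} is a measurable, locally bounded function $\nu:\G\to[1,\infty)$ with $\nu(xy)\leq\nu(x)\nu(y)$ and $\nu(x^{-1})=\nu(x)$. Discrete groups carry the counting measure. For $K\in\K$ and $x\in\langle K\rangle=\bigcup_nK^n$, we put $|x|_K=\min\{n\geq0\mid x\in K^n\}$.

Our reference for Fell bundles $\mathscr C=\bigsqcup_{x}\mathfrak C_x$ is \cite[Chapter VIII]{FD88}. The operations and the norm of $\D$ are
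$$
\Phi*\Psi(x)=\int_\G\Phi(y)\Psi(y^{-1}x)\,\d y,\qquad\Phi^*(x)=\Phi(x^{-1})^*,\qquad\norm\Phi_\D=\int_\G\norm{\Phi(x)}\nu(x)\,\d x.
$$
We write $\norm\cdot_p$ for the norm of $L^p\GC$. The Hilbert $\mathfrak C_\e$-module $L^2_\e$ is the completion of $L^2\GC$ for the norm $\norm\Xi_\e=\norm{\int_\G\Xi(x)^*\Xi(x)\,\d x}^{1/2}\leq\norm\Xi_2$. The formula $\lambda(\Phi)\Xi=\Phi*\Xi$ defines an injective, contractive $^*$-homomorphism of $L^1\GC$ into the adjointable operators on $L^2_\e$.

The strengthened Young's inequality \cite[Lemma 1.2]{Fl24} states that
\begin{equation}\label{young}
\norm{\Psi*\Xi}_\infty\leq\norm\Psi_2\norm\Xi_\e
\end{equation}
for $\Psi,\Xi\in C_{\rm c}\GC$. By density it holds for $\Psi,\Xi\in L^2\GC$, and $\Psi*\Xi$ is continuous. If $\G$ is discrete, $\Psi\in\ell^1\GC$ and $c\in\CC$, we also have
\begin{equation}\label{coef}
\norm\Psi_\infty\leq\norm{\lambda(\Psi)},\qquad\norm{\Psi(x)}\leq\norm{c+\lambda(\Psi)}\quad(x\neq\e).
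\end{equation}
To see this, apply the operators to $a\delta_\e$, with $a$ in an approximate unit of $\mathfrak C_\e$, and evaluate at $x$.

We will use the entire functions
$$
u(z)=e^{iz}-1,\qquad w(z)=\frac{e^{iz}-1-iz}{z^2}=-\int_0^1(1-r)e^{irz}\,\d r.
$$
For real $s$ one has $|w(s)|\leq\frac12$ and $|sw(s)|\leq2$. Put $\widehat f(t)=\int_\R f(s)e^{-its}\d s$. If $f\in C_{\rm c}(\R)$ and the integral $\frac1{2\pi}\int_\R\widehat f(t)e^{it\Phi}\d t$ converges absolutely in $\Dt$, then applying $\lambda$ shows that $f(\Phi)$ exists and equals this integral. So our definition agrees with the Dixmier--Baillet calculus.

We recall two inequalities of Bernstein \cite[Chapter 4]{DL93}. For $p\in\Pol_n$, $|s|<R$ and $a,y\in\R$,
\begin{equation}\label{bern}
|p'(s)|\leq\frac{n}{\sqrt{R^2-s^2}}\max_{[-R,R]}|p|,\qquad|p(a+iy)|\leq e^{n|y|}\max_{[a-1,a+1]}|p|.
\end{equation}

\begin{defn}
Let $D>0$ and let $m>D$ be an integer. Denote by $\omega_m(g,h;R)$ the $m$-th uniform modulus of smoothness of $g$ on $[-R,R]$. A continuous function $g$ belongs to $B^D_{\infty,1,{\rm loc}}(\R)$ if $\sum_{j\geq0}2^{jD}\omega_m(g,2^{-j};R)<\infty$ for all $R>0$.
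\end{defn}

The next two lemmas are classical. We include the short proofs.

\begin{lem}\label{approx}
A continuous $g$ belongs to $B^D_{\infty,1,{\rm loc}}(\R)$ if and only if $\sum_j2^{jD}E^0_{2^j}(g;R)<\infty$ for all $R>0$.
\end{lem}
\begin{proof}
Necessity follows from Jackson's inequality $E_n^0(g;R)\leq C\omega_m(g,1/n;R)$, valid for $n\geq m$ \cite[Chapter 7]{DL93}. Conversely, taking differences of best approximations, write $g=\sum_jp_j$ on $[-2R,2R]$, where
\begin{equation}\label{blocks}
p_j\in\Pol_{2^j},\qquad\sum_j2^{jD}\max_{[-2R,2R]}|p_j|<\infty.
\end{equation}
Repeated use of \eqref{bern} gives $\omega_m(p_j,2^{-k};R)\leq C\min\{1,2^{(j-k)m}\}\max_{[-2R,2R]}|p_j|$. Multiply by $2^{kD}$ and sum over $k$ and $j$.
\end{proof}

\begin{lem}\label{expo}
Let $0<\eta<1$, $\tau=R|t|$ and $E_n=E^0_n(e^{it\,\cdot};R)$, so that $E_n\leq1$.
\begin{enumerate}
\item[(i)] There are $C,c>0$, depending only on $\eta$, such that $E_n\leq Ce^{-cn}$ for $n\geq(1+\eta)\tau$.
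\item[(ii)] As $\tau\to\infty$, $E_n\to1$ uniformly for $n\leq(1-\eta)\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $R=1$ and $t=\tau$.

\emph{(i)} Fix $y>0$ with $\sinh y<(1+\eta)y$. A shift of contour bounds the $k$-th Fourier coefficient of $e^{i\tau\cos\theta}$ by $e^{\tau\sinh y-|k|y}$. The $n$-th partial sum of the Fourier series is a polynomial of degree at most $n$ in $\cos\theta$, so it remains to sum over $|k|>n$.

\emph{(ii)} Let $N=\lfloor\tau\rfloor$, and let $F$ be the Fej\'er kernel with frequencies $|k|<N-n$ and integral $1$. Then $e^{-iN\theta}F(\theta)$ annihilates $p(\sin\theta)$ for all $p\in\Pol_n$. Hence
$$
E_n\geq\Big|\int_{-\pi}^\pi e^{i(\tau\sin\theta-N\theta)}F(\theta)\,\d\theta\Big|.
$$
For $|\theta|\leq\tau^{-1/2}$ the phase has modulus at most $2\tau^{-1/2}$. The mass of $F$ outside this interval is $O(\tau^{1/2}/(N-n))=O(\tau^{-1/2})$.
\end{proof}

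\section{Upper bounds for integrable cross-sections}\label{upper}

\begin{lem}\label{point}
Let $\Phi=\Phi^*\in L^1\GC\cap L^2\GC$ be nonzero, $T=\lambda(\Phi)$ and $R\geq\norm T$.
\begin{enumerate}
\item[(i)] For every entire function $q$, $\norm{\Phi*q(\Phi)*\Phi}_\infty\leq\norm\Phi_2^2\max_{[-R,R]}|q|$.
\item[(ii)] Let $(q_\iota)$ be a net of entire functions that is uniformly bounded on $[-R,R]$, with $sq_\iota(s)\to0$ uniformly there. Then $\norm{\Phi*q_\iota(\Phi)*\Phi}_\infty\to0$.
\item[(iii)] Let $\Phi$ be continuous and supported in $K\in\K$. If $p$ is a polynomial with $p(0)=0$, then
$$
\norm{p(\Phi)(x)}\leq\norm\Phi_2^\kappa\,E^\kappa_n(p;R)\qquad(x\notin K^n,\ n\geq0).
$$
For discrete $\G$, this holds for any continuous $p$ such that $p(0)=0$ and $p(\Phi)$ exists.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{(i)} By \eqref{young}, the left-hand side is at most $\norm\Phi_2\norm{q(T)\Phi}_\e$.

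\emph{(ii)} It suffices to show that $q_\iota(T)\Phi\to0$ in $L^2_\e$. The operators $q_\iota(T)$ are uniformly bounded and $\norm{q_\iota(T)T}\to0$. So we only need $\Phi$ to lie in the closure of the range of $T$.

This follows from the usual approximate identity (cf.\ \cite[VIII.5.11]{FD88}). Take $\Xi=h\gamma$, where $\gamma$ is a continuous cross-section with $\gamma(\e)$ far along an approximate unit of $\mathfrak C_\e$, and $h\in C_{\rm c}(\G)$ is nonnegative, has integral $1$ and is supported close enough to $\e$. These $\Xi$ form a net with $\norm\Xi_1\leq2$. For $\Psi\in C_{\rm c}\GC$ we have $\Psi*\Xi\to\Psi$ uniformly, with supports in a fixed compact set. Since $\norm{\Psi*\Xi}_2\leq\norm\Psi_2\norm\Xi_1$, density gives $T\Xi=\Phi*\Xi\to\Phi$ in $L^2\GC$.

\emph{(iii)} For $r\in\Pol_n$, the section $(r-r(0))(\Phi)$ vanishes at $x$. If $\kappa=0$, apply \eqref{coef} to $\Psi=(p-r+r(0))(\Phi)$ and $c=-r(0)$. If $\kappa=2$, the only relevant $r$ are those with $p-r=s^2q$ for a polynomial $q$, and \emph{(i)} applies.
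\end{proof}

The next proposition proves \eqref{mainest}.

\begin{prop}\label{bigO}
Let $\Phi=\Phi^*\in C_{\rm c}\GC$ be supported in $K\in\K$, and let $M=\norm\Phi_\D$. Then
$$
\norm{u(t\Phi)}_\D\leq1+\norm{u(t\Phi)}_\infty V_K(6M|t|).
$$
Moreover $\norm{u(t\Phi)}_\infty=o(t^2)$ as $|t|\to\infty$, and $\norm{u(t\Phi)}_\infty\leq2$ if $\G$ is discrete.
\end{prop}
\begin{proof}
Let $N=\lfloor6M|t|\rfloor$. The powers $\Phi^k$ with $1\leq k\leq N$ vanish outside $K^N$. Therefore
$$
\int_{\G\setminus K^N}\norm{u(t\Phi)(x)}\nu(x)\,\d x\leq\sum_{k>N}\frac{(M|t|)^k}{k!}\leq\sum_{k>N}\Big(\frac{eM|t|}k\Big)^k\leq\sum_{k\geq1}2^{-k}=1,
$$
which gives the inequality. Next, $u(t\Phi)=it\Phi+t^2\,\Phi*w(t\Phi)*\Phi$. Since $|w(ts)|\leq\frac12$ and $|sw(ts)|\leq2/|t|$, Lemma \ref{point}(ii) gives $\norm{u(t\Phi)}_\infty=o(t^2)$. The last assertion follows from \eqref{coef}.
\end{proof}

Note that $E_1^2(f;R)$ is finite exactly when $f(s)=f(0)+as+O(s^2)$ near $0$ for some $a$. If $\G$ is not discrete, then $V_K(1)>0=V_K(0)$, so \eqref{series} forces $f$ to have this form.

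\begin{prop}\label{suff}
Let $f$ be continuous, with $f(0)=0$, and assume \eqref{series}. Let $\Phi=\Phi^*\in C_{\rm c}\GC$ and $R>\norm\Phi_\D$. There are polynomials $p_k$ with $p_k(0)=0$ such that $p_k\to f$ uniformly on $[-R,R]$ and $p_k(\Phi)$ converges in $\D$. Consequently $f(\Phi)$ exists and equals $\lim_kp_k(\Phi)$.
\end{prop}
\begin{proof}
Let $K\in\K$ contain the support of $\Phi$, and write $E_n=E_n^\kappa(f;R)$. If $\kappa=2$, we subtract a linear function and assume that $g(s)=f(s)/s^2$ is bounded on $0<|s|\leq R$.

Suppose first that $E_n\to0$, which is always the case if $\kappa=0$. Let $r_k\in\Pol_k$ attain $E_k$, and put $p_k=r_k-r_k(0)$. When $\kappa=2$, $p_k=r_k$ is divisible by $s^2$. In both cases $|f(s)-p_k(s)|\leq2E_k|s|^\kappa$ on $[-R,R]$. By \eqref{coef} or Lemma \ref{point}(i), the sections $p_k(\Phi)$ converge uniformly on $\G$. They vanish outside $\langle K\rangle$.

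For $1\leq n<k$ we have $E_n^\kappa(p_k;R)\leq E_n+E_k\leq2E_n$, and for $n\geq k$ we have $E_n^\kappa(p_k;R)=0$. If $x\in\langle K\rangle\setminus K$, then $|x|_{K^2}<|x|_K$, and Lemma \ref{point}(iii) gives
$$
\norm{p_k(\Phi)(x)}\leq2\norm\Phi_2^\kappa\,E_{|x|_{K^2}}.
$$
The right-hand side is integrable against $\nu$, by \eqref{series} for $K^2$. Dominated convergence shows that $p_k(\Phi)$ converges in $\D$.

Suppose now that $E_n\not\to0$. Then $\kappa=2$, and \eqref{series} implies $\int_{\langle K\rangle}\nu<\infty$. Choose polynomials $q_k$ within $1/k$, on $[-R,R]$, of the continuous functions $g(s)\min\{1,k|s|\}$. Put $p_k=s^2q_k$. Lemma \ref{point}(ii), applied to $q_k-q_l$, shows that the sequence $p_k(\Phi)$ is uniformly Cauchy. It vanishes outside $\langle K\rangle$, so it is Cauchy in $\D$.

The last assertion follows by applying $\lambda$.
\end{proof}

\section{Extremal cross-sections}\label{lower}

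Our examples come from $C^*$-dynamical systems $(\G,\A,\alpha)$. The cross-sections of the associated bundle are the functions $\G\to\A$, with
$$
\Phi*\Psi(z)=\int_\G\Phi(v)\alpha_v\big(\Psi(v^{-1}z)\big)\,\d v,\qquad\Phi^*(z)=\alpha_z\big(\Phi(z^{-1})^*\big).
$$
The closure of the range of $\lambda$ is the reduced crossed product.

We will use the following observation. Let $\pi:\A\to\B$ be an equivariant $^*$-homomorphism, and let $\Theta:\BH\to C_{\rm c}(\G,\B)$ be a $^*$-homomorphism, with $\dim\Hi<\infty$. Suppose that $\pi\circ\Phi=\Theta(J)$ with $J=J^*$, that $f(0)=0$ and that $f(\Phi)$ exists. Since $\pi$ induces a $^*$-homomorphism of the reduced crossed products and $\lambda$ is injective, we have $\pi\circ f(\Phi)=\Theta(f(J))$. Hence
\begin{equation}\label{functor}
\norm{f(\Phi)(z)}\geq\norm{\Theta(f(J))(z)}\qquad\text{for almost every }z.
\end{equation}

\begin{defn}
A \emph{chain of length $m$} consists of a finite-dimensional Hilbert space $\Hi$, mutually orthogonal projections $P_0,\dots,P_m$ with sum $1$ (some possibly zero), and an operator $J=J^*$ such that $P_jJP_k=0$ for $|j-k|\geq2$. A \emph{$K$-path of length $m$} is a sequence $y_0=\e,y_1,\dots,y_m$ in $\G$ with $y_jy_{j-1}^{-1}\in K$ for all $j$.
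\end{defn}

\begin{lem}\label{chain}
Let $f$ be continuous, $R>0$ and $m\geq1$, with $m\geq2$ if $\kappa=2$. Let $0\leq\beta<E^\kappa_{m-1}(f;R)$. There are a chain of length $m$ with $\norm J\leq R$ and vectors $\xi\in P_0\Hi$, $\zeta\in P_m\Hi$ such that $|\langle f(J)\xi,\zeta\rangle|>\beta$ and the following holds.
\begin{enumerate}
\item[(i)] If $\kappa=0$, then $\norm\xi=\norm\zeta=1$.
\item[(ii)] If $\kappa=2$, then
$$
\norm{J\xi}=\norm{J\zeta}=\sqrt2,\qquad\langle J\xi,\xi\rangle=\langle J\zeta,\zeta\rangle=\langle J\xi,\zeta\rangle=0,\qquad\norm\xi=\norm\zeta=L,
$$
where $L$ may be prescribed to be any sufficiently large number.
\end{enumerate}
\end{lem}
\begin{proof}
For a finite set $F\subset[-R,R]$, consider the set of $p\in\Pol_{m-1}$ with $|f(s)-p(s)|\leq\beta|s|^\kappa$ on $F$, where $0^0=1$. These sets are compact once $|F|\geq m$, and their intersection is empty. So one of them is empty. For that $F$, the compact convex set $\{(f(s)-z_s)_{s\in F}\mid|z_s|\leq\beta|s|^\kappa\}$ misses the subspace $\Pol_{m-1}|_F$ of $\CC^F$. Separating them gives numbers $c_s$ with
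$$
\sum_sc_sp(s)=0\quad(p\in\Pol_{m-1}),\qquad\Big|\sum_sc_sf(s)\Big|>\beta\sum_s|c_s||s|^\kappa.
$$
The family $(c_s)$ is nonzero and annihilates the constants, so it is not supported at $0$. We may therefore normalize $\sum_s|c_s||s|^\kappa=1$. We discard the points where $c_s=0$.

Let $J$ be multiplication by $s$ on $\Hi=\ell^2(F)$, and put $\xi(s)=|c_s|^{1/2}$ and $\zeta(s)=\overline{c_s}\,|c_s|^{-1/2}$. Then $\langle h(J)\xi,\zeta\rangle=\sum_sc_sh(s)$ for every function $h$. Define
$$
\mathcal L_{-1}=0,\qquad\mathcal L_j=\{p(J)\xi\mid p\in\Pol_j\}\quad(0\leq j<m),\qquad\mathcal L_m=\Hi,
$$
and let $P_j$ project onto $\mathcal L_j\ominus\mathcal L_{j-1}$. This is a chain, because $J\mathcal L_j\subset\mathcal L_{j+1}$ and $J=J^*$. Also $\xi\in P_0\Hi$, and $\zeta\in P_m\Hi$ because $\zeta\perp\mathcal L_{m-1}$. This proves \emph{(i)}.

If $\kappa=2$, we have so far $\norm{J\xi}=\norm{J\zeta}=1$ and $\norm\xi=\norm\zeta$. Since $m\geq2$, also $\langle J\xi,\zeta\rangle=0$. Replace $\Hi,J,\xi,\zeta$ by
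$$
\Hi^3\oplus\CC^2,\qquad J\oplus(-J)\oplus(-J)\oplus0,\qquad(\xi,\xi,0,b,0),\qquad(\zeta,0,\zeta,0,b),
$$
where $b\geq0$. Each copy of $\Hi$ keeps its grading, and the two new coordinates are placed at levels $0$ and $m$, respectively. The numbers $\langle h(J)\xi,\zeta\rangle$ do not change, and \emph{(ii)} holds with $L^2=2\sum_s|c_s|+b^2$.
\end{proof}

On a discrete group, a single cross-section gives equality in Lemma \ref{point}(iii) for all functions and all points at once.

\begin{prop}\label{disc}
Let $\G$ be discrete, $K\in\K$ and $R>0$. There are a $C^*$-algebra $\A$, with the trivial action, and $\Phi=\Phi^*\in C_{\rm c}(\G,\A)$, supported in $K$ and with $\norm{\lambda(\Phi)}\leq R$, such that whenever $f(\Phi)$ exists,
$$
\norm{f(\Phi)(x)}=E^0_{|x|_K-1}(f;R)\qquad\text{for all }x\in\langle K\rangle\setminus\{\e\}.
$$
\end{prop}
\begin{proof}
A chain and a $K$-path of the same length $m$ define a $^*$-homomorphism
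$$
\Theta:\BH\to C_{\rm c}(\G,\BH),\qquad\Theta(S)=\sum_{j,k}P_jSP_k\,\delta_{y_jy_k^{-1}}.
$$
The section $\Theta(J)$ is supported in $K$, and $P_m\Theta(S)(y_m)P_0=P_mSP_0$.

Consider all such pairs with $\norm J\leq R$ and $\Hi=\CC^N$ for some $N$. Let $\A$ be the $C^*$-product of the corresponding algebras $\BH$, and let $\Phi$ have the coordinates $\Theta(J)$. On $(\bigoplus\Hi)\otimes\ell^2(\G)$, the operator $\lambda(\Phi)$ is the direct sum of the operators $\lambda(\Theta(J))$. So its norm is at most $R$.

We may assume $f(0)=0$. Given $x$, choose a path of length $m=|x|_K$ ending at $x$. Lemma \ref{chain}(i) and \eqref{functor} give $\norm{f(\Phi)(x)}\geq E^0_{m-1}(f;R)$. The reverse inequality is Lemma \ref{point}(iii).
\end{proof}

On a non-discrete group we replace the point masses by bump functions. A fixed bump is used along the chain, and a tall narrow one for the two vectors $\xi$ and $\zeta$. Lemma \ref{chain}(ii) ensures that the narrow bump contributes little to $\Phi$ itself.

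\begin{prop}\label{nondisc}
Let $\G$ be non-discrete, $K\in\K$ and $R>0$. For $l\geq1$, let $f_l$ be continuous with $f_l(0)=0$, let $n_l\geq1$ be an integer, and let $0\leq\beta_l<E^2_{n_l}(f_l;R)$. Let $\epsilon_l>0$ tend to $0$. There are a $C^*$-dynamical system $(\G,\A,\alpha)$ and $\Phi=\Phi^*\in C_{\rm c}(\G,\A)$, supported in $K^3$, such that whenever $f_l(\Phi)$ exists,
$$
\norm{f_l(\Phi)(x)}\geq\epsilon_l\beta_l\qquad\text{for almost every }x\in K^{n_l}.
$$
\end{prop}
\begin{proof}
Fix a real $\phi\in C_{\rm c}(\G)$, supported in $K$, with $\norm\phi_2=1$. Put $\sigma(v)=\sup_y|\phi(vy)-\phi(y)|$. Then $\sigma(v)\to0$ as $v\to\e$.

\emph{Step 1: one block.} Fix $l$ and $x\in K^{n_l}$. Let $m=n_l+1$, and choose a $K$-path of length $m$ with $y_m=x$. Since $\G$ is not discrete, $\e$ has neighborhoods of arbitrarily small measure. So there are nonnegative $\psi\in C_{\rm c}(\G)$, supported in $K$, with $\norm\psi_2=1$ and with $\psi(\e)=\norm\psi_\infty$ as large as we please. We can therefore apply Lemma \ref{chain}(ii) to $f_l$ and $\beta_l$ with $L=\psi(\e)/\sqrt{\epsilon_l}$, for a suitable $\psi$.

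Let $Q_0$ and $Q_m$ be the projections onto $\CC\xi$ and $\CC\zeta$, and let $Q_j=0$ for $0<j<m$. Define $W=X+Y\in C_{\rm c}(\G,\BH)$ by
$$
X(y)=\sum_{j=0}^m\phi(yy_j^{-1})(P_j-Q_j),\qquad Y(y)=\psi(y)Q_0+\psi(yx^{-1})Q_m.
$$
The projections appearing here are mutually orthogonal with sum $1$. Hence $W(y)=W(y)^*$ and $\int_\G W(y)^2\,\d y=1$. Let $\B=C_0(\G,\BH)$, with the action $\alpha_z(a)(y)=a(z^{-1}y)$, and define
$$
\Theta:\BH\to C_{\rm c}(\G,\B),\qquad\Theta(S)(z)(y)=W(y)\,S\,W(z^{-1}y).
$$
Then $\Theta(S)^*=\Theta(S^*)$, and
$$
\big(\Theta(S)*\Theta(S')\big)(z)(y)=\int_\G W(y)S\,W(v^{-1}y)^2\,S'W(z^{-1}y)\,\d v=\Theta(SS')(z)(y).
$$
So $\Theta$ is a $^*$-homomorphism. We record three properties of it.

First, if $\Theta(J)(z)(y)\neq0$, then $y\in Ky_j$ and $z^{-1}y\in Ky_k$ for some $j,k$ with $|j-k|\leq1$. Thus $\Theta(J)$ is supported in $K^3$.

Second, $W(\e)\xi=\psi(\e)\xi$ and $W(x)\zeta=\psi(\e)\zeta$. Evaluating at $y=x$, we get
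\begin{equation}\label{large}
\norm{\Theta(f_l(J))(x)}\geq\norm{W(x)f_l(J)W(\e)}\geq\frac{\psi(\e)^2}{L^2}\,|\langle f_l(J)\xi,\zeta\rangle|>\epsilon_l\beta_l.
\end{equation}

Third, Lemma \ref{chain}(ii) gives $Y(y)JY(y')=0$ and $\norm{JY(y)}\leq2\sqrt2\,\psi(\e)/L\leq3\sqrt{\epsilon_l}$. Since $\norm{X(y)}\leq\norm\phi_\infty$, it follows that
\begin{equation}\label{split}
\Theta(J)=\Phi'+\Phi'',\qquad\Phi'(z)(y)=X(y)JX(z^{-1}y),\qquad\norm{\Phi''}_\infty\leq6\norm\phi_\infty\sqrt{\epsilon_l}.
\end{equation}
Moreover $\norm{X(vy)-X(y)}\leq\sigma(v)$. With $C=R\norm\phi_\infty$, we obtain $\norm{\Phi'}_\infty\leq C\norm\phi_\infty$ and
\begin{equation}\label{equi}
\begin{aligned}
\norm{\Phi'(z_1)-\Phi'(z)}&\leq C\sigma(z_1^{-1}z),\\
\norm{\alpha_v(\Phi'(z))-\Phi'(z)}&\leq C\big(\sigma(v^{-1})+\sigma(z^{-1}v^{-1}z)\big).
\end{aligned}
\end{equation}
These bounds on $\Phi'$ do not depend on the block.

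\emph{Step 2: gluing.} The section $\Theta(f_l(J))$ is continuous, so by \eqref{large} its norm exceeds $\epsilon_l\beta_l$ on a neighborhood of $x$. For each $l$, choose finitely many blocks whose neighborhoods cover the compact set $K^{n_l}$. List all the chosen blocks as $(\B_k,\Theta_k,J_k)_{k\geq1}$, with the decompositions $\Theta_k(J_k)=\Phi'_k+\Phi''_k$ of \eqref{split}. Each $l$ occurs finitely often, so $\norm{\Phi''_k}_\infty\to0$.

Let $\A$ be the $C^*$-subalgebra of $\prod_k\B_k$ formed by the elements whose orbit map under the diagonal action is norm-continuous. Then $(\G,\A,\alpha)$ is a $C^*$-dynamical system. By \eqref{equi}, $z\mapsto(\Phi'_k(z))_k$ is a continuous map into $\A$. So is $z\mapsto(\Phi''_k(z))_k$, as the uniform limit of its finite truncations. Therefore $\Phi=(\Theta_k(J_k))_k$ belongs to $C_{\rm c}(\G,\A)$. It is self-adjoint and supported in $K^3$. The required estimate follows from \eqref{functor}, applied to the coordinate maps $\A\to\B_k$.
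\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $f(0)=0$. Sufficiency is Proposition \ref{suff}. For discrete $\G$, necessity follows from Proposition \ref{disc}, since $E^0_{n-1}\geq E^0_n$.

Let $\G$ be non-discrete and suppose that $f$ operates. Fix $K$ and $R$, and write $E_n=E_n^2(f;R)$. If $E_1=\infty$, apply Proposition \ref{nondisc} with $f_l=f$, $n_l=1$, $\beta_l=l^2$ and $\epsilon_l=1/l$. Then $\norm{f(\Phi)(x)}\geq l$ almost everywhere on $K$ for every $l$, which is absurd. So $E_n$ is finite for all $n\geq1$.

Suppose that the series in \eqref{series} diverges. Then every $E_n$ is positive, and there are $\epsilon_n\to0$ such that $\sum_n\epsilon_nE_n(V_K(n)-V_K(n-1))=\infty$. Proposition \ref{nondisc} with $f_l=f$, $n_l=l$ and $\beta_l=E_l/2$ now gives $\norm{f(\Phi)}_\D=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
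Proposition \ref{bigO} gives \eqref{mainest}. Now choose $K$ with $V_K(n)\geq cn^D$.

\emph{(a)} Take $\Phi$ from Proposition \ref{disc} with $R=2$. By Lemma \ref{expo}(ii), for large $|t|$ we have $\norm{e^{it\Phi}(x)}\geq\frac12$ whenever $1\leq|x|_K\leq|t|$. This proves the claim if $D>0$. If $D=0$, use $\norm{e^{it\Phi}}_\Dt\geq1$.

\emph{(b)} Let $f_n(s)=u(ns)=ins+n^2s^2w(ns)$. We claim that $E^2_n(f_n;20)\geq n^2/8$. Otherwise some $q\in\Pol_n$ satisfies $|w(ns)-q(s)|\leq\frac18$ on $[-20,20]$. Since $w(0)=-\frac12$ and $w(2\pi)$ is purely imaginary, $|q(2\pi/n)-q(0)|\geq\frac14$. But $|q|\leq\frac58$ on $[-20,20]$, so \eqref{bern} gives
$$
|q(2\pi/n)-q(0)|\leq\frac{2\pi}n\cdot\frac n{18}\cdot\frac58<\frac14.
$$
This proves the claim.

We may assume $\varepsilon\leq1$. Apply Proposition \ref{nondisc} to these functions, with $R=20$, $n_l=l$, $\beta_l=l^2/9$ and $\epsilon_l=l^{-1}+\sup_{t\geq l-1}\varepsilon(t)^{1/2}$. We obtain
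$$
\norm{u(n\Phi)}_\D\geq\tfrac19\epsilon_nn^2V_K(n)\geq\tfrac c9\,\epsilon_nn^{D+2}\qquad(n\geq1),
$$
and the right-hand side tends to infinity. For $t>0$ and $n=\lceil t\rceil$, submultiplicativity gives $\norm{e^{in\Phi}}_\Dt\leq C\norm{e^{it\Phi}}_\Dt$, with $C$ independent of $t$. Hence, for large $t$,
$$
\norm{e^{it\Phi}}_\Dt\geq c'\varepsilon(t)^{1/2}t^{D+2}\geq\varepsilon(t)t^{D+2}.
$$
Taking adjoints covers negative $t$.
\end{proof}

\section{Some consequences}\label{conseq}

\subsection{The Besov calculus}

\begin{proof}[Proof of Theorem \ref{besov}]
Let $(E_n)_{n\geq1}$ be a nonincreasing sequence in $[0,\infty)$. For every $K$,
$$
\sum_nE_n\big(V_K(n)-V_K(n-1)\big)\leq\sum_jE_{2^j}V_K(2^{j+1})\leq C\sum_j2^{jD}E_{2^j}.
$$
If also $V_K(n)\geq cn^D$, there is an integer $r$ such that $V_K(2^j)-V_K(2^{j-r})\geq\frac c22^{jD}$ for all $j\geq r$. Then
$$
\tfrac c2\,2^{jD}E_{2^j}\leq\sum_{2^{j-r}<n\leq2^j}E_n\big(V_K(n)-V_K(n-1)\big),
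$$
and each $n$ occurs for at most $r$ values of $j$. Hence \eqref{series} is equivalent to $\sum_{j\geq0}2^{jD}E^\kappa_{2^j}(f;R)<\infty$ for all $R$. Together with Lemma \ref{approx}, this proves \emph{(a)}.

In \emph{(b)}, both conditions imply $f(s)=f(0)+as+s^2g(s)$ with $g$ bounded near $0$. For $n\geq2$, the number $E_n^2(f;R)$ is then the uniform distance from $g$ to $\Pol_{n-2}$ on $0<|s|\leq R$. If it tends to $0$, then $g$ extends continuously to $0$. So Lemma \ref{approx} applies again.

For \emph{(c)}, fix $R>\norm\Phi_\D\geq\norm{\Pi(\Phi)}$. The first identity follows from Proposition \ref{suff}. That proposition also shows that $f(\Phi)$ lies in the closed unital subalgebra $\B\subset\Dt$ generated by $\Phi$. Let $\chi$ be a character of $\B$. The number $s=\chi(\Phi)$ is real, because $|e^{its}|\leq\norm{e^{it\Phi}}_\Dt$ grows polynomially. By Proposition \ref{suff}, $\chi(h(\Phi))=h(s)$ for every operating function $h$.

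Let $\Pi$ be injective. Then so is $\widetilde\Pi$, since an element of $\D$ mapped to the identity would be a unit. If $s\notin\Spec\,\Pi(\Phi)$, take $h\in C_{\rm c}^\infty(\R)$ vanishing on $\Spec\,\Pi(\Phi)$ with $h(s)=1$. Then $h(\Phi)=0$ and $\chi(h(\Phi))=1$, which is impossible. Therefore
$$
\Spec_\B f(\Phi)\subset f\big(\Spec\,\Pi(\Phi)\big)=\Spec\,\widetilde\Pi(f(\Phi))\subset\Spec_\Dt f(\Phi)\subset\Spec_\B f(\Phi).\qedhere
$$
\end{proof}

\begin{cor}
Suppose that $(\G,\nu)$ has growth of exact order $D>0$, and let $r>0$. All functions that are locally of H\"older class $C^r$ operate if and only if $r>D+\kappa$.
\end{cor}
\begin{proof}
Functions of class $C^r$ with $r>D$ belong to $B^D_{\infty,1,{\rm loc}}(\R)$. For $\kappa=2$, apply this to $g(s)=\int_0^1(1-v)f''(vs)\,\d v$. Conversely, let $g$ vanish for $s\leq0$, equal $s^D/\log(1/s)$ for small $s>0$, and be smooth away from $0$. Then $s^\kappa g(s)$ is of class $C^{D+\kappa}$. It does not operate, because $\omega_m(g,h;1)\geq g(h)$ for small $h$.
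\end{proof}

\begin{rem}
Theorem \ref{general} also settles the case $D=0$. If $\G$ is discrete, every continuous function operates. Otherwise, for instance on an infinite compact group, a continuous $f$ operates if and only if $f(s)=f(0)+as+O(s^2)$ near $0$.
\end{rem}

\subsection{The sharp constant for discrete groups}

\begin{cor}
Let $\G$ be discrete and suppose that $V_K(n)\sim\gamma n^D$ with $\gamma,D>0$. If $\Phi=\Phi^*$ is supported in $K$ and $\norm{\lambda(\Phi)}\leq R$, then
$$
\limsup_{|t|\to\infty}|t|^{-D}\norm{e^{it\Phi}}_\Dt\leq\gamma R^D.
$$
For the cross-section of Proposition \ref{disc}, the limit exists and equals $\gamma R^D$.
\end{cor}
\begin{proof}
By \eqref{coef} and Lemma \ref{point}(iii),
$$
\norm{e^{it\Phi}}_\Dt\leq O(1)+\sum_{n\geq1}E^0_{n-1}(e^{it\,\cdot};R)\big(V_K(n)-V_K(n-1)\big),
$$
with equality for the cross-section of Proposition \ref{disc}. By Lemma \ref{expo}, the sum lies between $(1-o(1))V_K((1-\eta)R|t|)$ and $V_K((1+\eta)R|t|+1)+O(1)$. Let $\eta\to0$.
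\end{proof}

The hypothesis holds when $\nu\equiv1$ and $K$ generates an infinite group of polynomial growth \cite{Pa83,Br14}.

\subsection{Necessity of the growth conditions}

The series in part (ii) below is analogous to the one in Domar's condition for commutative Beurling algebras \cite{Do56}.

\begin{cor}
Let $\G$ be any unimodular locally compact group and $\nu$ any weight.
\begin{enumerate}
\item[(i)] Every $f\in C_{\rm c}^\infty(\R)$ operates if and only if each $V_K$ is bounded by a polynomial.
\item[(ii)] Let $K\in\K$ generate $\G$. Some nonzero function of compact support operates if and only if $\sum_{n\geq1}n^{-2}\log V_K(n)<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $f$ operates and is supported in $[-b,b]$. Let $p\in\Pol_n$ attain $E=E_n^0(f;b+2)$. Then $|p(s)|\leq E$ for $b\leq|s|\leq b+2$, so $|p(\pm(b+1)+iy)|\leq Ee^{n|y|}$ by \eqref{bern}. For $|t|\geq n+1$, replace the path in $\int_{-b-1}^{b+1}p(s)e^{-its}\d s$ by two vertical half-lines. This bounds the integral by $2E$, and so $|\widehat f(t)|\leq(2b+4)E$.

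Next, $E\leq(b+2)^\kappa E_n^\kappa(f;b+2)$. The sequence $E_n^\kappa(f;b+2)V_K(n)$ is bounded, by \eqref{series} and monotonicity. Thus
\begin{equation}\label{fourier}
\sup_{|t|\geq2}|\widehat f(t)|\,V_K(|t|-1)<\infty.
\end{equation}

\emph{(i)} Suppose that all of $C_{\rm c}^\infty(\R)$ operates. By the uniform boundedness principle, there are $C$ and $m$ such that the supremum in \eqref{fourier} is at most $C\norm f_{C^m}$ for all smooth $f$ supported in $[-1,1]$. Taking $f(s)=e^{its}h(s)$, for a fixed such $h$ of integral $1$, gives $V_K(t-1)=O(t^m)$. The converse follows from Proposition \ref{bigO} and the Fourier integral.

\emph{(ii)} We use the following classical fact \cite[Chapters III and IV.D]{Ko88}. For a nondecreasing function $M\geq0$, there is a nonzero $f\in C_{\rm c}(\R)$ with $|\widehat f(t)|=O(e^{-M(|t|)})$ if and only if $\int_1^\infty M(t)t^{-2}\d t<\infty$. Necessity now follows from \eqref{fourier}.

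If the series converges, choose $t_j\uparrow\infty$ with $\int_{t_j}^\infty\log(1+V_K(jt))t^{-2}\d t\leq2^{-j}$. Apply the fact to
$$
M(t)=4\log(1+t)+\sum_{j:\,t_j\leq t}\log\big(1+V_K(jt)\big).
$$
Every compact set lies in a power of $K$. So Proposition \ref{bigO} shows that, for the resulting $f$, the integral $\int\widehat f(t)e^{it\Phi}\d t$ converges absolutely for every $\Phi=\Phi^*\in C_{\rm c}\GC$.
\end{proof}

\section{Appendix: Cross-sections without compact support}

The same growth and the same calculus persist under a moment condition, which we do not claim to be optimal. The proof uses an operator Bernstein inequality of the kind found in \cite{Pe06}.

\begin{prop}
Let $K\in\K$ generate $\G$, let $(\G,\nu)$ have growth of order $D>0$, and let $m>D$ be an integer. Suppose that $\Phi=\Phi^*$ and $(1+|\cdot|_K)^m\Phi\in L^1\GC\cap L^2\GC$. Then $\Phi\in\D$, the estimate \eqref{mainest} holds, and $f(\Phi)$ exists for every $f$ in the class described in Theorem \ref{besov}.
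\end{prop}
\begin{proof}
Integrating $\nu(x)\leq\nu(xy)\nu(y)$ over $y\in K$ gives $\nu(x)\leq C(1+|x|_K)^D$. So $\Phi\in\D$. Put $T=\lambda(\Phi)$ and $R=\norm T+1$. For real $n\geq1$, let $\Gamma_n$ be the boundary of the rectangle $|{\rm Re}\,z|\leq R$, $|{\rm Im}\,z|\leq1/n$. Let $h$ be entire with $|h|\leq1$ on $\Gamma_n$. Let $\ell$ be multiplication by $\min\{|\cdot|_K,N\}$ on $L^2_\e$, and put $\partial=[\ell,\cdot\,]$. The constants below do not depend on $N$, $n$ or $h$.

Since $\big||x|_K-|y^{-1}x|_K\big|\leq|y|_K$, Minkowski's inequality gives $\norm{\partial^kT}\leq\int_\G|y|_K^k\norm{\Phi(y)}\,\d y\leq C$ for $k\leq m$. Let $\rho(z)=(z-T)^{-1}$. For $1\leq k\leq m$, the operator $\partial^k\rho(z)$ is a finite sum of products
$$
\rho(z)A_1\rho(z)\cdots A_j\rho(z),\qquad1\leq j\leq k,\quad A_1,\dots,A_j\in\{\partial T,\dots,\partial^kT\}.
$$
Represent the adjointable operators faithfully on a Hilbert space. On $\Gamma_n$ we have $\norm{\rho(z)}\leq n$. The spectral theorem gives $\int_{\Gamma_n}\norm{\rho(z)\xi}^2|\d z|\leq Cn\norm\xi^2$, and likewise for $\rho(z)^*$. In Cauchy's formula for $h(T)$, we use the first bound for the $j-1$ inner resolvents and the Cauchy--Schwarz inequality for the two outer ones. This yields
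$$
\norm{\partial^kh(T)}\leq Cn^k\qquad(0\leq k\leq m),
$$
where the case $k=0$ follows from the maximum principle.

Put $F(s)=s^\kappa h(s)$ and $\Psi=F(\Phi)-F(0)1$. By \eqref{coef} or Lemma \ref{point}(i), $\norm\Psi_\infty\leq C$. We claim that
$$
\norm{\Psi(x)}\leq C(n/|x|_K)^m\qquad(x\neq\e).
$$
Take $N\geq|x|_K$. If $\G$ is discrete, the claim follows from $\ell^mh(T)(a\delta_\e)=(\partial^mh(T))(a\delta_\e)$, for $a\in\mathfrak C_\e$. Otherwise $\Psi=\Phi*\Xi$ with $\Xi=h(T)\Phi\in L^2\GC$. The identity $\ell^mh(T)=\sum_k\binom mk(\partial^kh(T))\ell^{m-k}$ gives $\norm{\ell^m\Xi}_\e\leq Cn^m$. Let $\Phi_1$ and $\Xi_1$ be the restrictions of $\Phi$ and $\Xi$ to $\{y\mid|y|_K\geq|x|_K/2\}$. Then
$$
\Psi(x)=\Phi*\Xi_1(x)+\Phi_1*(\Xi-\Xi_1)(x).
$$
Here $\norm{\Xi_1}_\e\leq C(n/|x|_K)^m$, $\norm{\Phi_1}_2\leq C|x|_K^{-m}$ and $\norm{\Xi-\Xi_1}_\e\leq\norm\Phi_2$. So the claim follows from \eqref{young}.

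Summing over dyadic shells, we get for every $b\geq1$
\begin{equation}\label{moment}
\norm\Psi_\D\leq C\big(\norm\Psi_\infty b^D+b^{D-m}\big)n^D.
\end{equation}
Take $n=|t|$, and $h(z)=e^{itz-1}$ if $\kappa=0$ or $h(z)=w(tz)/e$ if $\kappa=2$. In the first case, $b=1$ gives \eqref{mainest}. In the second, $\norm\Psi_\infty\to0$ by Lemma \ref{point}(ii). Since $b$ is arbitrary, $\norm\Psi_\D=o(|t|^D)$, which again gives \eqref{mainest}.

Finally, let $g\in B^D_{\infty,1,{\rm loc}}(\R)$ and write $g=\sum_jp_j$ as in \eqref{blocks}. By \eqref{bern}, $|p_j|\leq e\max_{[-2R,2R]}|p_j|$ on $\Gamma_{2^j}$. So \eqref{moment} with $b=1$ shows that $\sum_j\Phi^\kappa p_j(\Phi)$ converges absolutely in $\Dt$. Its image under $\lambda$ is $T^\kappa g(T)$, as required.
\end{proof}

\end{document}
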